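\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\D{\mathrm{D}}
\def\bo{\boxtimes}
\def\ra{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Elliptic families of vector bundles]
{Elliptic Families of Vector Bundles on Curves and a Conjecture of Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r$, with fixed
determinant of degree $d$, on a curve of genus $g\geq2$. Sun conjectured
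that, for a general curve, an elliptic curve on $M$ has anticanonical
degree at least $6(r,d)$, and at least $6r$ if it passes through a general
point and $g>4$. We prove the second bound in every rank. We prove the
first when $r$ and $d$ are coprime, and we show that it fails in general:
if $g\geq4$ and $r$ does not divide $d$, the minimal degree is the
smallest multiple of $2(r,d)$ that is at least $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

Fix a smooth projective complex curve $C$ of genus $g\geq2$, an integer
$r\geq2$ and a line bundle $L$ of degree $d$ on $C$. Let $M$ be the moduli
space of stable bundles of rank $r$ and determinant $L$, and let $h=(r,d)$.
The variety $M$ is smooth, of dimension $(r^2-1)(g-1)$, and it is projective
if $h=1$. One has $-K_M=2h\Theta$, where $\Theta$ is the restriction of the
ample generator of the Picard group of the moduli space of semistable
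bundles \cite{DN}. The \emph{degree} of a morphism $\phi:B\ra M$ from a
smooth projective curve will mean $\deg\phi^*(-K_M)$. It is a multiple of
$2h$.

The rational curves of minimal degree on $M$, and those of minimal degree
through a general point, were described in \cite{S1} and \cite{MS}. The same
questions in genus one were raised by Sun \cite{S2}. A morphism
$\phi:B\ra M$ from an elliptic curve is called an \emph{essential elliptic
curve} if the normalization of its image is an elliptic curve. Using plane
cubics in spaces of extensions and of Hecke modifications, Sun constructed
such curves of degree $6h$ and, for $r\geq3$, of degree $6r$ through a
general point. He conjectured that, for $C$ general:
\begin{itemize}
\item[(A)] every essential elliptic curve has degree at least $6h$;
\item[(B)] if $g>4$, every essential elliptic curve through a general point
of $M$ has degree at least $6r$.
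\end{itemize}
(He also proposed a description of the case of equality in (A), which we do
not discuss.) Sun proved (A) and (B) for $r=2$, $d=1$. For $r=3$, $d=1$,
Liu \cite{Li} proved (A), and proved (B) when $g>12$. To our knowledge,
these are the only known cases.

In this paper we decide both statements. We do not need $C$ to be general.

\begin{thm}\label{lower}
For any $C$, $r$ and $d$, an essential elliptic curve on $M$ has degree at
least $6$. In particular, {\rm(A)} holds when $r$ and $d$ are coprime.
\end{thm}

The factor $h$ in (A) cannot be restored. Divisibility by $2h$ turns out to
be the only further constraint.

\begin{thm}\label{minimum}
Assume that $(\frac rh-1)(g-1)\geq3$; for example, that $g\geq4$ and
$r\nmid d$. The minimal degree of an essential elliptic curve on $M$ is:
\begin{itemize}
\item[i)] $6$, if $h=1$;
\item[ii)] $8$, if $h=2$;
\item[iii)] $2h$, if $h\geq3$.
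\end{itemize}
The minimum is attained with any given elliptic curve $B$ as source.
In cases {\rm ii)} and {\rm iii)}, statement {\rm(A)} fails for every $C$.
\end{thm}

The curves in iii) have degree one with respect to $\Theta$, like lines. We
do not determine the minimum for the triples $(g,r,d)$ excluded in
Theorem \ref{minimum}, in particular when $r$ divides $d$.

\begin{thm}\label{general}
Let $g\geq5$. If $g=5$ and $r=2$, assume that $C$ is not hyperelliptic.
There is a dense open set $U\subset M$ such that every essential elliptic
curve meeting $U$ has degree at least $6r$. In particular, {\rm(B)} holds
for all $r$ and $d$.
\end{thm}

A morphism $\phi$ is given by a bundle $\E$ on $C\times B$. The method of
\cite{S2} and \cite{Li} is to estimate the degree using the
Harder--Narasimhan filtration of $\E$ along the fibers $\{c\}\times B$. In
high rank the slopes of this filtration can be very close to each other,
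and the estimate becomes weak. To prove Theorem \ref{lower}, we instead vary
the polarization of $C\times B$ and stop at the first wall, where $\E$ has
at most three stable factors if its degree is less than $6$. The numerical
analysis is modelled on that of walls on abelian surfaces \cite{YY}.

To prove Theorem \ref{minimum}, we consider extensions
\begin{equation}\label{ext}
0\ra A_1\bo T_1\ra\E\ra A_2\bo T_2\ra0,
\end{equation}
where $A_1$, $A_2$ are stable bundles on $C$ and $T_1$, $T_2$ are direct
images of line bundles by an isogeny $B'\ra B$ of degree $h$. For Theorem
\ref{general}, we show that a curve of small degree through a general point
carries many Higgs fields. This forces the slopes along $B$ to be integers.

Section 2 collects facts about sheaves on $C\times B$. Theorems
\ref{lower}, \ref{minimum} and \ref{general} are proved in Sections 3, 4
and 5, respectively. In Section 6 we look at the first case of
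Theorem \ref{minimum} iii).

We work over $\CC$. Throughout, $B$ is an elliptic curve, $p$ and $q$ are
the projections from $C\times B$ to $C$ and $B$, and
$A\bo T=p^*A\otimes q^*T$. The restrictions of a sheaf $F$ to
$C\times\{b\}$ and $\{c\}\times B$ are denoted by $F_b$ and $F^c$.


\section{Sheaves on the product with an elliptic curve}

\subsection{The degree of an elliptic curve on $M$}

For a coherent sheaf $F$ on $C\times B$, let $r(F)$ be its rank and put
\[
d(F)=c_1(F).(C\times\{b\}),\quad e(F)=c_1(F).(\{c\}\times B),\quad
s(F)=\ch_2(F).
\]
These are integers, since the intersection form of $C\times B$ is even. If
$r(F)>0$, let $\mu(F)=d(F)/r(F)$ and $\nu(F)=e(F)/r(F)$. We define
\[
\D(F)=d(F)e(F)-r(F)s(F),\qquad
\langle F,F'\rangle=\D(F\oplus F')-\D(F)-\D(F').
\]
If $\gamma$ is the component of $c_1(F)$ orthogonal to both fibers, the
discriminant of $F$ is
\[
\Delta(F)=c_1(F)^2-2r(F)s(F)=2\D(F)+\gamma^2,
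\]
and $\gamma^2\leq0$ by the Hodge index theorem. If $F$ is torsion free, then
\begin{equation}\label{bidual}
\D(F)=\D(F^{**})+r(F)\cdot\mathrm{length}(F^{**}/F).
\end{equation}

By Tsen's theorem, a morphism from a smooth curve to $M$ is given by a
family of bundles, unique up to a line bundle from that curve. Let $\E$ give
$\phi:B\ra M$. Then $\phi^*T_M=R^1q_*\ad\E$ and $\gamma=0$. By
Grothendieck--Riemann--Roch (see \cite[Lemma 3.1]{Ca} for rank $2$, and
\cite{S1}, \cite{S2}),
\begin{equation}\label{degree}
\deg\phi^*(-K_M)=\Delta(\E)=2\D(\E).
\end{equation}

We will use two identities, both immediate from the definitions. For sheaves
$F_i$, $F_j$ of positive ranks $r_i$, $r_j$, with slopes $\mu_i,\nu_i$ and
$\mu_j,\nu_j$,
\begin{equation}\label{pairing}
\langle F_i,F_j\rangle=\frac{r_j}{r_i}\D(F_i)+\frac{r_i}{r_j}\D(F_j)
+r_ir_j(\mu_j-\mu_i)(\nu_i-\nu_j).
\end{equation}
For sheaves on a curve, write $[A,A']=\rk A\deg A'-\deg A\rk A'$. Then
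\begin{equation}\label{box}
\D(A\bo T)=0,\qquad \langle A\bo T,A'\bo T'\rangle=[A,A']\,[T',T].
\end{equation}

\subsection{Sheaves that are semistable along $B$}

Let $\widehat B$ be the moduli space of stable bundles on $B$ of a given
slope. It is an elliptic curve, and the rank $n$ of these bundles is the
denominator of the slope \cite{At}. A universal bundle $\T$ on
$\widehat B\times B$ defines an equivalence of derived categories
\cite{Br}. This Fourier--Mukai transform acts on rank and degree by an
element of $\mathrm{SL}_2(\ZZ)$, and it identifies the sheaves of length $m$
on $\widehat B$ with the semistable bundles on $B$ of that slope and of rank
$mn$.

Let $Z\subset\widehat B$ be a finite subscheme, with ring of functions $R$,
and let $T_Z$ be the direct image on $B$ of $\T_{|Z\times B}$. A sheaf on
$C\times Z$ is a sheaf $A$ on $C$ with an action of $R$. Its Fourier--Mukai
transform relative to $C$ is
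\[
A\bo_RT_Z:=p^*A\otimes_{O\otimes R}q^*T_Z.
\]
We say that a torsion free sheaf $F$ is \emph{semistable along $B$} if $F^c$
is semistable for general $c\in C$.

\begin{lemma}\label{langton}
Let $F$ be a vector bundle that is semistable along $B$ and let
$m=(r(F),e(F))$. There is a bundle $G\subset F$ with the following
properties:
\begin{itemize}
\item[i)] It is obtained from $F$ by a sequence of elementary modifications
$F''=\ker(F'\ra O_c\bo Q)$, with $Q$ a semistable bundle on $B$. Each of them
lowers $\D$ by $[Q,F^c]$, which is a positive multiple of $m$.
\item[ii)] It is the transform of a sheaf $\A$ on $C\times\widehat B$, flat
of length $m$ over $C$. If $\kappa$ is the degree over $\widehat B$ of the
support cycle of $\A$, then $\D(G)=m\kappa$, and $\kappa\neq1$.
\item[iii)] If $\kappa=0$, then $G\cong A\bo_RT_Z$, where $A$ is a bundle of
rank $m$ and $Z$ has length $m$.
\end{itemize}
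\end{lemma}

\begin{proof}
As long as some restriction to a fiber $\{c\}\times B$ is unstable, modify
along the last quotient $Q$ of its Harder--Narasimhan filtration. This
lowers $d(F)$ by $\rk Q$ and $s(F)$ by $\deg Q$, hence $\D$ by $[Q,F^c]$.
The process stops, by Langton's theorem \cite[2.B]{HL} applied to the dual
bundle. This proves i).

All the restrictions $G^c$ are now semistable, so $G$ is the transform of a
sheaf $\A$ as in ii). The integer $\D(G)$ is the determinant of the classes
of $G^c$ and $Rq_*G$, so it is preserved by the transform. Thus
$\D(G)=\D(\A)=m\kappa$. Each component of the support of $\A$ dominates $C$,
so it is not birational to $\widehat B$. Hence $\kappa\neq1$.

If $\kappa=0$, the support cycle is $C\times Z$ for a divisor $Z$ of degree
$m$. By the Cayley--Hamilton theorem, the ideal of $Z$ annihilates $\A$.
\end{proof}

\begin{cor}\label{zero}
If a torsion free sheaf $F$ is semistable along $B$, then $\D(F)\geq0$. If
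$\D(F)=0$, then $F$ is a bundle of the form in Lemma \ref{langton} iii). If
moreover $F$ is simple, then $F\cong A\bo T$ with $T$ stable.
\end{cor}

\begin{proof}
Use \eqref{bidual} and Lemma \ref{langton}. For the last assertion, note
that $R$ acts on $A\bo_RT_Z$ by endomorphisms.
\end{proof}

\subsection{Extensions that give constant morphisms}

\begin{lemma}\label{orbits}
Let $R$ be a commutative $\CC$-algebra of dimension at most $2$ and let $W$
be a finite dimensional vector space. Then $\GL(W)$ has finitely many orbits
on the set of $R$-submodules of $R\otimes W$.
\end{lemma}

\begin{proof}
If $R=\CC$ or $\CC\times\CC$, a submodule is a subspace or a pair of
subspaces. If $R=\CC[z]/(z^2)$, it is given by a flag
$W'\subset W''\subset W$ and a linear map $W'\ra W/W''$. Its orbit is
determined by the two dimensions and the rank of this map.
\end{proof}

\begin{lemma}\label{finite}
Consider an exact sequence
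\[
0\ra A\bo_RT_Z\ra\E\ra A'\bo T'\ra0,
\]
where $Z\subset\widehat B$ has length at most $2$, $A'$ is any coherent
sheaf on $C$, and $T'$ is a semistable bundle such that $[T',T]=1$ for
$T\in\widehat B$. Then the sheaves $\E_b$ fall into finitely many
isomorphism classes.
\end{lemma}

\begin{proof}
For $T\in\widehat B$ we have $\Ext^1(T',T)=0$ and $\Hom(T',T)\cong\CC$. By
base change, $R\Hom(T',T_Z)$ is a free $R$-module of rank one, placed in
degree $0$. Let $f$ be a generator. It induces an isomorphism
\[
\Ext^1(A',A)\cong\Ext^1(A'\bo T',A\bo_RT_Z).
\]
So there is a class $\epsilon\in\Ext^1(A',A)$ such that, with $W=T'_b$, the
extension $\E_b$ is the push-out of $\epsilon\otimes W$ by the map
\[
A\otimes W=A\otimes_R(R\otimes W)\ra A\otimes_R(T_Z)_b
\]
induced by $f_b$. Therefore $\E_b$ depends only on the orbit of the
$R$-linear map $R\otimes W\ra(T_Z)_b\cong R^n$ under
$\GL(W)\times\GL_n(R)$. Since $R$ is self-injective, two such maps with the
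same kernel differ by an element of $\GL_n(R)$. We conclude by Lemma
\ref{orbits}.
\end{proof}


\section{Elliptic curves of degree less than six}

\subsection{Change of polarization}

For rational $t>0$, let $\mu_t=\mu+t\nu$. This is the slope with respect to
an ample class. By Bogomolov's inequality \cite[3.4.1]{HL}, a
$\mu_t$-stable sheaf satisfies $2\D\geq\Delta\geq0$.

\begin{lemma}\label{wall}
Let $F$ be a torsion free sheaf that is $\mu_{t_0}$-stable for some $t_0$
and is not semistable along $B$. Then, for some $t>t_0$, it has an
increasing filtration whose factors $F_1,\ldots,F_k$ are $\mu_t$-stable of
the same slope, with $k\geq2$, such that:
\begin{itemize}
\item[i)] $\mu(F_1)<\mu(F_k)$ and $\nu(F_1)>\nu(F_k)$;
\item[ii)] $\langle F_i,F_j\rangle\geq0$, with strict inequality if
$\mu(F_i)\neq\mu(F_j)$;
\item[iii)] $\D(F)=\sum_i\D(F_i)+\sum_{i<j}\langle F_i,F_j\rangle
\geq\sum_i\D(F_i)+k-1$;
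\item[iv)] if $\D(F_i)=0$, then $F_i\cong A_i\bo T_i$, for bundles $A_i$,
$T_i$ with $T_i$ stable.
\end{itemize}
\end{lemma}

\begin{proof}
On subsheaves of $F$, the functions $\mu$ and $\nu$ are bounded above and
have bounded denominators. Some subsheaf has $\nu>\nu(F)$. So there is a
smallest $t>t_0$ for which $F$ is not $\mu_t$-stable, and $F$ is
$\mu_t$-semistable. Take a Jordan--H\"older filtration with torsion free
factors. Each proper step has $\nu>\nu(F)$ and $\mu<\mu(F)$, by
$\mu_{t_0}$-stability. This proves i).

Since $\mu(F_j)-\mu(F_i)=t(\nu(F_i)-\nu(F_j))$, part ii) follows from
\eqref{pairing}. Thus $\langle F_1,F_k\rangle\geq1$, and each of the other
factors pairs positively with $F_1$ or with $F_k$. This proves iii).

By iii), a sheaf with $\D=0$ that is stable for some $\mu_t$ must be
semistable along $B$. Hence iv) follows from Corollary \ref{zero}.
\end{proof}

The next lemma will exclude factors with $\D=1$. Its last step is Selling's
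reduction of binary quadratic forms, written in coordinates.

\begin{lemma}\label{one}
Let $F$ be $\mu_t$-stable, of rank at least $2$, with $\D(F)=1$. If $A$ and
$T$ are bundles such that $\langle F,A\bo T\rangle=1$, then
$\mu_t(A\bo T)\neq\mu_t(F)$.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\ra A_1\bo T_1\ra F\ra A_2\bo T_2\ra0,\qquad [A_1,A_2]=[T_2,T_1]=1,
\]
with $T_1$, $T_2$ stable. If $F$ is not semistable along $B$, this follows
from Lemma \ref{wall} and \eqref{box}. Otherwise $F$ is locally free, by
\eqref{bidual} and Corollary \ref{zero}, and Lemma \ref{langton} gives such
a sequence, with $A_1$ a line bundle and $A_2=O_c$.

The class of the extension is $\epsilon\otimes f$, where $f$ spans
$\Hom(T_2,T_1)$ and $\epsilon$ is the class of an extension $X$ of $A_2$ by
$A_1$. The classes of $T_1$ and $T_2$ form a basis of $\ZZ^2$. By stability,
the class of the image of $f$ has non-negative coordinates in this basis.
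Comparing ranks, we see that $f$ is injective or surjective.

Consider the additive function $\sigma=d+te-\mu_t(F)\,r$ on sheaves. It
vanishes on $F$ and is positive on any proper quotient of $F$ whose support
has positive dimension. We have
\[
\sigma(A\bo T)=\lambda(A)\rk T+t\,\theta(T)\rk A,
\]
where $\lambda=\deg-\mu(F)\rk$ and $\theta=\deg-\nu(F)\rk$. Note that
\[
\lambda(A_1)<0<\lambda(A_2),\qquad\theta(T_2)<0\leq\theta(T_1).
\]
Let $\sigma_{ij}=\sigma(A_i\bo T_j)$ and put
\[
w=\sigma_{22}=-\sigma_{11},\qquad u=\sigma_{11}-\sigma_{12},\qquad
v=\sigma_{21}-\sigma_{22}.
\]

We claim that $u,v,w>0$. This is clear for $w$. If $f$ is injective, then
$F$ contains $X\bo T_2$, with quotient $A_1\bo(T_1/T_2)$, so $u>0$. Moreover,
\[
v=\lambda(A_2)(\rk T_1-\rk T_2)+t(\theta(T_1)-\theta(T_2))\rk A_2>0,
\]
because both terms are non-negative, and both vanish only if $F$ has rank
one. If $f$ is surjective, then $F$ contains $A_2\bo\ker f$, so $v>0$.
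Moreover,
\[
u=\lambda(A_1)(\rk T_1-\rk T_2)+t(\theta(T_1)-\theta(T_2))\rk A_1>0.
\]

Let $(x_1,x_2)$ be the coordinates of the class of $A$ in the basis
$A_1,A_2$, and $(y_1,y_2)$ those of $T$ in the basis $T_1,T_2$. By
\eqref{box}, our assumption reads $x_1y_1+x_2y_2=1$. We compute
\[
\sigma(A\bo T)=w\cdot(x_2-x_1)(y_1+y_2)+u\cdot(-x_1y_2)+v\cdot x_2y_1.
\]
The product of any two of the three integers multiplying $w,u,v$ has the
form $k(k-1)$, where $k$ is one of $x_1y_1$, $x_1(y_1+y_2)$ and
$x_2(y_1+y_2)$. So no two of them have opposite signs. If the last two
vanish, the first equals $x_2y_2-x_1y_1$, which is odd. Hence
$\sigma(A\bo T)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $\E$ define a non-constant morphism $\phi:B\ra M$ of degree less than
$6$. By \eqref{degree}, $\D(\E)$ is $1$ or $2$. We prove that $\phi$ factors
through $\PP^1$.

Assume first that $\E$ is semistable along $B$, and apply Lemma
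\ref{langton}. If $\kappa\neq0$, then $m=1$ and $G=\E$. So the bundles
$\E^c$ are stable, with constant determinant. They are therefore all
isomorphic \cite{At}, which contradicts $\kappa\neq0$. Hence $\kappa=0$, at
least one modification occurs, and $m\leq2$.

If $m=2$, there is exactly one modification, and $[Q,T]=1$ for
$T\in\widehat B$. By Lemma \ref{finite}, $\phi$ is constant. If $m=1$, then
$G=A\bo T$ with $A$ a line bundle, and there are at most two modifications.
So there are points $c_1,c_2\in C$ such that, for all $b$,
\[
A\otimes T_b\subset\E_b\subset A(c_1+c_2)\otimes T_b.
\]
By Lemma \ref{orbits} for $R=O_{c_1+c_2}$, the morphism $\phi$ is again
constant.

Thus $\E$ is not semistable along $B$. Since the bundles $\E_b$ are stable,
$\E$ is $\mu_t$-stable for small $t$, and Lemma \ref{wall} applies. We
distinguish the following cases.

\emph{Case 1: $k=2$ and one factor $F$ has $\D(F)=1$.} The other factor is
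of the form $A\bo T$, and $\langle F,A\bo T\rangle=1$. By \eqref{pairing},
$r(F)>r(A\bo T)\geq1$. This contradicts Lemma \ref{one}.

\emph{Case 2: $k=3$.} All the factors have the form $A_i\bo T_i$. We have
$\langle F_1,F_3\rangle=1$, and $F_2$ pairs to zero with $F_1$ or with
$F_3$. After dualizing $\E$ if necessary, $\langle F_1,F_2\rangle=0$. Then
$T_1$ and $T_2$ have the same slope, so they are points of the same curve
$\widehat B$. Let $Z$ be the sum of these two points, as a divisor. The
second step of the filtration is the transform of a sheaf annihilated by the
ideal of $Z$, so it has the form $A\bo_RT_Z$. Since $[T_3,T_1]=1$, Lemma
\ref{finite} shows that $\phi$ is constant, a contradiction.

\emph{Case 3: $k=2$ and $\D(F_1)=\D(F_2)=0$.} Then $\E$ is an extension
\eqref{ext}, and $[T_2,T_1]$ is $1$ or $2$ by \eqref{box}. The value $1$ is
excluded by Lemma \ref{finite}. So $\Ext^1(T_2,T_1)=0$, the space
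$\Hom(T_2,T_1)$ has a basis $f_1,f_2$, and the class of the extension is
\[
\epsilon_1\otimes f_1+\epsilon_2\otimes f_2,\qquad
\epsilon_1,\epsilon_2\in\Ext^1(A_2,A_1).
\]
The bundle $\E_b$ depends only on the pair of linear maps $f_1(b),f_2(b)$,
and any endomorphism of this pair lifts to $\E_b$. Hence the pair has only
scalar endomorphisms. By Kronecker's classification of pencils of matrices
\cite[XII]{Ga}, such a pair is determined by its size, unless the size is
$1\times1$. As $\phi$ is not constant, $T_1$ and $T_2$ are line bundles, and
$\phi$ factors through $(f_1:f_2):B\ra\PP^1$. \qed


\section{Extensions given by Kronecker modules}

\subsection{Bundles with finite projective monodromy}

\begin{lemma}\label{heisenberg}
For any rank $\rho$ and any degree, there is a stable bundle $A$ on $C$ such
that:
\begin{itemize}
\item[i)] $\ad A$ is a direct sum of non-trivial line bundles of degree $0$;
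\item[ii)] $\pi^*A\cong N^{\oplus\rho}$, for a line bundle $N$ on some
connected \'etale cover $\pi:C'\ra C$ of degree $\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/\rho}$, let
$P=\mathrm{diag}(1,\zeta,\ldots,\zeta^{\rho-1})$ and let $S$ be the cyclic
permutation matrix. Send the standard generators $a_1$, $b_1$, $a_2$ of
$\pi_1(C)$ to $P$, $S^j$, $S$ and the others to the identity. This is an
irreducible projective unitary representation, with image $(\ZZ/\rho)^2$.
The product of the commutators is the scalar $\zeta^{\pm j}$. By \cite{NS},
for suitable $j$ it defines a stable bundle of the required degree. The
group $(\ZZ/\rho)^2$ acts on traceless matrices by non-trivial characters,
and $\PP(A)$ is trivial on the corresponding cover.
\end{proof}

These properties pass to $A^*$ and to the twists of $A$ by line bundles. We
write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder--Narasimhan slopes
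of a bundle on a curve.

\begin{lemma}\label{gap}
Let $A$ be as in Lemma \ref{heisenberg} and let $W$ be a vector space. A
non-zero subsheaf $G\subset A\otimes W$ with
$\mu_{\min}(G)>\mu(A)-1/\rho^2$ is of the form $A\otimes W'$, for a subspace
$W'\subset W$.
\end{lemma}

\begin{proof}
The bundle $G'=\pi^*G\otimes N^{-1}$ is a subsheaf of a trivial bundle, and
$\mu_{\min}(G')>-1$. Hence every non-zero map $G'\ra O$ is surjective. The
evaluation map $H^0(G'^*)\otimes O\ra G'^*$ is then injective on every
fiber. It is also generically surjective, so $G'$ is trivial. It follows that
$\mu(G)=\mu(A)$, and we conclude by the stability of $A$.
\end{proof}

\subsection{Stable extensions}

For the rest of this section we assume $(\frac rh-1)(g-1)\geq3$. Let
$r_0=r/h$ and $d_0=d/h$. Since $r_0\geq2$, we can write
\[
(r_0,d_0)=(r_1,d_1)+(r_2,d_2),\qquad r_1,r_2\geq1,\qquad r_1d_2-r_2d_1=1.
\]
Choose $A_i$ of rank $r_i$ and degree $d_i$ as in Lemma \ref{heisenberg}.
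After twisting both by a line bundle of degree $0$, we have
$(\det A_1\otimes\det A_2)^h\cong L$. By Riemann--Roch,
\[
\dim\Ext^1(A_2,A_1)=1+r_1r_2(g-1)\geq1+(r_0-1)(g-1)\geq4.
\]
Fix four linearly independent classes $\epsilon_j\in\Ext^1(A_2,A_1)$.

By a \emph{Kronecker module} we mean four linear maps $\alpha_j:W_2\ra W_1$,
where $\dim W_1=\dim W_2=h$. A submodule is a pair of subspaces
$(W_2',W_1')$ such that $\alpha_j(W_2')\subset W_1'$ for all $j$. The module
is \emph{stable} if $\dim W_1'>\dim W_2'$ for all non-zero proper submodules
\cite{Ki}.

\begin{lemma}\label{stable}
If the Kronecker module is stable, then so is the middle term of the
extension
\[
0\ra A_1\otimes W_1\ra E\ra A_2\otimes W_2\ra0
\]
with class $\sum\epsilon_j\otimes\alpha_j$.
\end{lemma}

\begin{proof}
If $E$ is not stable, it has a non-zero proper subbundle $F$ with
$\mu_{\min}(F)\geq\mu(E)\geq\mu_{\max}(E/F)$. Note that
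\[
\mu(A_2)-\mu(E)=\frac1{r_0r_2}<\frac1{r_2^2},\qquad
\mu(E)-\mu(A_1)=\frac1{r_0r_1}<\frac1{r_1^2}.
\]
By Lemma \ref{gap}, the image of $F$ in $A_2\otimes W_2$ has the form
$A_2\otimes W_2'$. The same lemma, applied to the dual of the image of
$A_1\otimes W_1$ in $E/F$, gives $F\cap(A_1\otimes W_1)=A_1\otimes W_1'$.
So the class of $E$ vanishes in
$\Ext^1(A_2\otimes W_2',A_1\otimes W_1/W_1')$. As the $\epsilon_j$ are
independent, $(W_2',W_1')$ is a non-zero proper submodule. But
$\mu(F)\geq\mu(E)$ means that $\dim W_2'\geq\dim W_1'$, a contradiction.
\end{proof}

Let $T_1$, $T_2$ be bundles of rank $h$ on $B$, and let $\alpha_j:T_2\ra T_1$
be four maps that form a stable Kronecker module at every point. By Lemma
\ref{stable}, the extension \eqref{ext} with class
$\sum\epsilon_j\otimes\alpha_j$ defines a morphism $\phi:B\ra M$. By
\eqref{degree} and \eqref{box},
\begin{equation}\label{kronecker_degree}
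\deg\phi^*(-K_M)=2h(\deg T_1-\deg T_2).
\end{equation}

\subsection{Kronecker modules from isogenies}

Let $h\geq2$. Write $B=B'/\langle\tau\rangle$, where $\tau$ is a point of
order $h$ on an elliptic curve $B'$, and let $\pi:B'\ra B$ be the quotient
map. For line bundles $N_1$, $N_2$ on $B'$, let $T_i=\pi_*N_i$. An
\emph{arrow of shift $s$} is a map $f:N_2\ra t_{s\tau}^*N_1$, where
$t_{s\tau}$ is the translation by $s\tau$. It induces a map $T_2\ra T_1$,
whose fiber at $b$ is the sum of the maps
\[
f(x):N_{2,x}\ra N_{1,x+s\tau},\qquad x\in\pi^{-1}(b).
\]

Fix four arrows and a point $b\in B$. Let $\Gamma_b$ be the bipartite graph
with vertices $x$ and $x'$, for $x\in\pi^{-1}(b)$, in which $x$ is joined to
$(x+s\tau)'$ whenever one of the arrows of shift $s$ is non-zero at $x$. A
\emph{period} at $b$ is an element $\tau_1\in\langle\tau\rangle$ for which
there are isomorphisms $N_{i,x}\cong N_{i,x+\tau_1}$, for $i=1,2$ and all
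$x\in\pi^{-1}(b)$, commuting with the four arrows.

\begin{lemma}\label{graph}
If $\Gamma_b$ has a Hamiltonian cycle and $0$ is the only period at $b$,
then the Kronecker module at $b$ is stable.
\end{lemma}

\begin{proof}
Choose $x_0\in\pi^{-1}(b)$ and let an $h$-th root of unity $\zeta$ act on
$N_{i,x_0+j\tau}$ by $\zeta^j$. This action multiplies each arrow by a
scalar, so it permutes the submodules. An invariant submodule is spanned by
some of the lines $N_{i,x}$. Because of the Hamiltonian cycle, a non-empty
proper set $I$ of unprimed vertices has more than $|I|$ neighbors. So all
non-zero proper invariant submodules satisfy $\dim W_1'>\dim W_2'$.

The Harder--Narasimhan filtration is invariant, hence the module is
semistable. The sum of its stable submodules with $\dim W_1'=\dim W_2'$ is
also invariant, hence the module is polystable. It remains to show that all
its endomorphisms are scalars.

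The space of endomorphisms is spanned by eigenvectors for our action. The
kernel of an eigenvector is an invariant submodule with
$\dim W_1'=\dim W_2'$, so an eigenvector is invertible. If its weight is $j$,
then $j\tau$ is a period. Thus all endomorphisms have weight zero, all the
non-zero ones are invertible, and they are scalars.
\end{proof}

\subsection{Proof of Theorem \ref{minimum}}

The lower bounds follow from Theorem \ref{lower} and divisibility by $2h$.
We construct curves attaining them.

\emph{The case $h\geq3$.} Let $N_1=O(-(0))$ and $N_2=O(-2(0))$, where $(x)$
denotes the divisor of a point $x\in B'$. Then
$N_2^{-1}\otimes t_{s\tau}^*N_1\cong O((s\tau))$. So there is an arrow $f_s$
of shift $s$ whose only zero is $s\tau$. We take the four arrows
$f_{-1},f_0,f_1,f_2$ and check the conditions of Lemma \ref{graph}.

If $b\neq0$, no arrow vanishes on $\pi^{-1}(b)$, and the edges of shifts $0$
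and $1$ form a Hamiltonian cycle. The expression
\[
y(x)=\frac{f_2(x)\,f_0(x+\tau)}{f_1(x)\,f_1(x+\tau)}
\]
is the ratio of two maps from $N_{2,x}\otimes N_{2,x+\tau}$ to
$N_{1,x+\tau}\otimes N_{1,x+2\tau}$. It is therefore a rational function on
$B'$, with divisor $(2\tau)+(-\tau)-(\tau)-(0)$. Since $h\geq3$, it has
degree $2$, and two distinct points have the same image only if their sum is
$\tau$. A period $\tau_1\neq0$ satisfies $y(x+\tau_1)=y(x)$, hence
$2x+\tau_1=\tau$, for all $x\in\pi^{-1}(b)$. This gives $2\tau=0$, a
contradiction.

If $b=0$, write $j$ for the point $j\tau$. The edge of shift $s$ from $j$ is
present unless $j\equiv s\pmod h$. So the cycle formed by the shifts $0$ and
$1$ loses the edges $\{0,0'\}$ and $\{1,2'\}$. Since $h\geq3$, the edges
$\{0,2'\}$ and $\{1,0'\}$, of shifts $2$ and $-1$, are present. We get the
Hamiltonian cycle
\[
0',\ 1,\ 1',\ 0,\ 2',\ 2,\ \ldots,\ (h-1)',\ h-1,\ 0'.
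\]
There is no non-zero period, as $f_0$ has exactly one zero on $\pi^{-1}(0)$.

Since $\deg T_1-\deg T_2=1$, we obtain a morphism $\phi$ of degree $2h$.

\emph{The case $h=2$.} Let $N_1=O((0))$ and $N_2=O(-(0))$. The arrows of
shifts $0$ and $1$ are the sections of $O(2(0))$ and of $O((0)+(\tau))$,
respectively. We take a basis of each space. The two pencils have no base
points, so $\Gamma_b$ is a cycle of length four. If $\tau$ is a period at
$\pi(x)$, then $(x)+(x+\tau)$ belongs to both pencils, which is impossible.
Since $\deg T_1-\deg T_2=2$, we obtain a morphism $\phi$ of degree $8$.

In both cases $\phi$ is essential. Indeed, $T_1$ and $T_2$ are semistable, so
$\mu_{\max}(\E^c)=\mu(T_1)=\pm1/h$ is not an integer. If $\phi$ factored
through $\PP^1$, then $\E$ would be a twist of the pull-back of a bundle on
$C\times\PP^1$, and $\E^c$ would be a direct sum of line bundles.

\emph{The case $h=1$} is Sun's construction \cite{S2}. By Lemma
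\ref{stable}, the plane spanned by three of the $\epsilon_j$ maps to $M$. By
\eqref{kronecker_degree}, a smooth cubic in this plane has degree $6$, so
$\Theta$ pulls back to $O(1)$. The plane therefore maps birationally onto its
image, and so does a general cubic isomorphic to $B$. \qed


\section{Elliptic curves through a general point}

In this section we prove Theorem \ref{general}. We choose a dense open set
$U\subset M$ with the following properties:
\begin{itemize}
\item[i)] If $E\in U$ and $F\subset E$ has rank $k$, then
$[F,E]\geq k(r-k)(g-1)$.
\item[ii)] If $E\in U$, then $H^0(\ad E\otimes K_C(-c_1-\cdots-c_{g-1}))=0$
for general points $c_i\in C$.
\item[iii)] If $\phi:B\ra M$ is birational onto its image, has degree less
than $6r$ and meets $U$, then its normal sheaf $N_\phi$ is generically
generated by global sections.
\end{itemize}
Property i) is Lange's bound for a general bundle \cite{La}. Property ii) is
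open. It holds for the bundle of Lemma \ref{heisenberg}, by Serre duality,
because no non-zero translation preserves the theta divisor of the Jacobian.
Property iii) follows from generic smoothness, as the morphisms in question
(with $B$ varying) form a bounded family.

Assume that an essential elliptic curve $\phi$ of degree less than $6r$ meets
$U$. We may assume that $\phi$ is birational onto its image. The
corresponding bundle $\E$ has $\D(\E)\leq3r-1$. Fix a general point $b\in B$,
so that $\E_b\in U$.

\subsection{Higgs fields along the curve}

\begin{lemma}\label{higgs}
For general $c\in C$, let $\ell$ be the codimension of the image of the
evaluation map $\End(\E^c)\ra\End(\E_{(c,b)})$. Then
$(g-1)\ell\leq2\D(\E)+1$.
\end{lemma}

\begin{proof}
Consider the exact sequence $0\ra O_B\ra\phi^*T_M\ra N_\phi\ra0$. By iii),
\[
h^0(\phi^*T_M)\geq h^0(N_\phi)\geq\dim M-1.
\]
By Riemann--Roch and Serre duality on $B$,
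\[
h^0(\phi^*\Omega_M)\geq(r^2-1)(g-1)-1-2\D(\E).
\]
The same sequence shows that $\phi^*T_M$ has no line bundle quotient of
negative degree. So a non-zero section of $\phi^*\Omega_M$ vanishes nowhere.
Hence the restriction map
\[
H^0(\phi^*\Omega_M)=H^0(C\times B,\ad\E\otimes p^*K_C)\ra
H^0(C,\ad\E_b\otimes K_C)
\]
is injective. By ii), a section is determined by its values at $g-1$ general
points $(c_i,b)$. Each of these is the value of a traceless endomorphism of
$\E^{c_i}$. Thus $h^0(\phi^*\Omega_M)\leq(g-1)(r^2-1-\ell)$.
\end{proof}

\begin{cor}\label{integers}
For general $c$, the Harder--Narasimhan slopes of $\E^c$ are integers.
\end{cor}

\begin{proof}
Assume that some factor has a slope with denominator $n\geq2$, and let $mn$
be its rank. Endomorphisms of $\E^c$ preserve the filtration, and the space
of endomorphisms of this factor has dimension at most $m^2$. Therefore
\[
\ell\geq mn(r-mn)+m^2n^2-m^2\geq2mr-m^2\geq2r-1.
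\]
Lemma \ref{higgs} gives $4(2r-1)\leq6r-1$, which is false for $r\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

We distinguish three cases, according to the bundle $\E^c$ for general $c$.

\emph{Case 1: $\E^c$ is not semistable.} Let
$0=\E_0\subset\cdots\subset\E_k=\E$ be the Harder--Narasimhan filtration
relative to $C$. Its factors $F_i$ are torsion free and semistable along $B$,
so $\D(F_i)\geq0$. Let $r_i=r(F_i)$ and $\nu_i=\nu(F_i)$. Summation by parts
gives Sun's degree formula \cite{S2}, in the form
\[
\D(\E)=\sum_{i=1}^k\frac r{r_i}\D(F_i)
+\sum_{i=1}^{k-1}(\nu_i-\nu_{i+1})\,[(\E_i)_b,\E_b].
\]
By i) and Corollary \ref{integers}, each term of the second sum is at least
$4(r-1)$. As $\D(\E)\leq3r-1$, it follows that $r\leq3$, $k=2$,
$\nu_1-\nu_2=1$ and $\D(F_1)=\D(F_2)=0$. The factors are then bundles as in
Corollary \ref{zero}. After dualizing, we may assume that $r_2=1$. By Lemma
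\ref{finite}, $\phi$ is constant, a contradiction.

In the remaining cases $\E^c$ is semistable of integer slope. Twisting by a
line bundle from $B$, we arrange that $e(\E)=0$. Then $r$ divides $\D(\E)$,
and so $\D(\E)\leq2r$.

\emph{Case 2: $\E^c$ is semistable, but is not a sum of copies of one line
bundle.} By the Fourier--Mukai transform, $\End(\E^c)$ is the centralizer of
a non-scalar $r\times r$ matrix. Hence $\ell\geq2r-2$, and Lemma \ref{higgs}
gives $(g-1)(2r-2)\leq4r+1$. This forces $r=2$ and $g=5$.

We apply Lemma \ref{langton}, with $m=2$ and $\D(\E)\leq4$. The determinant
of $G^c$ is constant, so the support of $\A$ defines a morphism of degree
$\kappa\leq2$ from $C$ to a pencil of divisors on $\widehat B$. As $C$ is not
hyperelliptic, $\kappa=0$ and $G\cong A\bo_RT_Z$. By our assumption on
$\E^c$, the algebra $R$ does not act on $G_b\cong A$ by scalars, so $G_b$ is
not stable. There are at most two modifications, each with $\rk Q=1$, so
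$\deg G_b\geq d-2$. Thus $\E_b$ has a rank one subsheaf $F$ with
$[F,\E_b]\leq2$. This contradicts i).

\emph{Case 3: $\E^c\cong N^{\oplus r}$.} As $N^r$ does not depend on $c$, we
may twist so that $N$ is trivial. Let $E=p_*\E$. For some effective divisor
$\Sigma$ on $C$ we have
\[
p^*E\subset\E\subset p^*E(\Sigma),
\]
and these maps remain injective on every curve $C\times\{b\}$. So
$q_*(\E/p^*E)$ is a subbundle of the trivial bundle with fiber
$H^0(E(\Sigma)_{|\Sigma})$. Its degree is
\[
\chi(\E)-\chi(p^*E)=s(\E)=-\D(\E)/r\geq-2.
\]
It defines a morphism from $B$ to a Grassmannian, of Pl\"ucker degree at most
$2$, and $\phi$ factors through its image. This image is a point, a line or a
conic. Hence $\phi$ is not essential, a contradiction. \qed


\section{Example -- the rank $6$ case}

Let $r=6$, $d=3$ and $g\geq4$. The bound predicted by (A) is $18$, whereas
Section 4 gives essential elliptic curves of degree $6$. Here $A_1$ and $A_2$
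are line bundles of degrees $0$ and $1$, and each $\E_b$ is an extension
\[
0\ra A_1^{\oplus3}\ra\E_b\ra A_2^{\oplus3}\ra0.
\]

The arrows $f_{-1}$ and $f_2$ are proportional, so the Kronecker module at
$b$ is a net of $3\times3$ matrices. The determinant of any map $T_2\ra T_1$
is a section of $O_B((0))$. Hence all the matrices of the net at $b=0$ are
singular. The graph $\Gamma_0$ is a hexagon, and after permuting and
rescaling the bases, this net is the space of skew-symmetric matrices.

Since $\phi^*\Theta$ has degree one on an elliptic curve, it is not globally
generated. So each of the curves in Theorem \ref{minimum} iii) contains a
stable base point of the linear system $|\Theta|$.


\end{document}
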